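\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\Large\bf The absence of large monochromatic stars forces properly colored spanning trees: a Bollob\'as--Erd\H{o}s theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of an edge-colored graph is properly colored if it repeats no color at any vertex. Bollob\'as and Erd\H{o}s conjectured, and Lo proved asymptotically, that an edge-colored $K_n$ with no monochromatic star of $\lfloor n/2\rfloor$ edges has a properly colored Hamilton cycle. We find the corresponding threshold for spanning trees. If each color appears at most $(1-\eps)n/\Delta$ times at each vertex, where $2\le\Delta\le c_\eps\sqrt n$, then $K_n$ contains a properly colored copy of every spanning tree of maximum degree at most $\Delta$. The threshold $n/\Delta$ is asymptotically sharp for every $\Delta$, and the range of $\Delta$ has the best possible order. The earlier general bound was of order $n/\Delta^2$. For fixed $\Delta\ge3$ we show that $n/\Delta-n^{29/30}$ suffices, whereas $n/\Delta-c\log n$ does not. So the exact form of the Bollob\'as--Erd\H{o}s conjecture does not extend to trees.
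\end{abstract}

\section{Introduction}
Let $G$ be an edge-colored graph. A subgraph of $G$ is {\it monochromatic} if it uses one color, and {\it properly colored} ({\it PC} for short) if its edges at each vertex have distinct colors. We write $\Delta^{mon}(G)$ for the largest number of edges in a monochromatic star of $G$. Two classical conditions force a PC spanning path in an edge-colored complete graph $G$ on $n$ vertices. Barr \cite{Barr} showed that it is enough to forbid monochromatic triangles. Bollob\'as and Erd\H{o}s \cite{BE} forbade large monochromatic stars, and conjectured that $\Delta^{mon}(G)<\lfloor n/2\rfloor$ gives a PC Hamilton cycle. After a series of improvements (see \cite{AG}), Lo \cite{Lo} proved that $\Delta^{mon}(G)\le(1/2-\eps)n$ gives such a cycle for every $\eps>0$ and all large $n$. Behague, Di Braccio, Granet and Lo \cite{BDGL} recently extended this to dense host graphs.

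Li, Lu, Su and Zhang \cite{LLSZ} began to carry Barr's theorem from paths to trees. They found all spanning spiders with a fixed number of legs, and asked about all spanning trees of bounded degree. Among graphs without isolated vertices, only the triangle and the stars can play the role of the forbidden graph in such a statement. Indeed, give the edge $v_iv_j$ the color $\min\{i,j,n-2\}$ for $1\le i<j\le n$. Every color forms a star or a triangle, so a PC subgraph has at most $n-2$ edges. This paper treats the stars: how large may $\Delta^{mon}(G)$ be if $G$ is to contain a PC copy of every spanning tree of maximum degree $\Delta$?

Improving a result of Alon, Jiang, Miller and Pritikin \cite{AJMP}, B\"ottcher, Kohayakawa and Procacci \cite{BKP} proved that $\Delta^{mon}(G)\le(n-2)/(22.4\Delta^2)$ forces a PC copy of every $n$-vertex graph of maximum degree $\Delta$. Sudakov and Volec \cite{SV} showed that the order $n/\Delta^2$ is right for general graphs. We know of no better published bound in terms of $\Delta$ for trees. Our main theorem shows that the answer for trees is asymptotically $n/\Delta$.

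\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $c>0$ such that the following holds for all integers $n\ge2$ and $2\le\Delta\le cn/\log n$. Let $T$ be an $n$-vertex tree of maximum degree at most $\Delta$ in which every vertex has at most $cn$ vertices at distance two. Then every edge-colored complete graph $G$ on $n$ vertices with
\[
\Delta^{mon}(G)\le(1-\eps)\frac n\Delta
\]
contains a PC copy of $T$.
\end{theorem}

The case $\Delta=2$ follows from Lo's theorem. The condition on distance two holds automatically when $\Delta\le\sqrt{cn}$. It cannot be dropped: Sudakov and Volec \cite{SV} gave colorings with $\Delta^{mon}(G)=3$ and no PC spanning tree of radius two, and some such trees have maximum degree $O(\sqrt n)$.

For large $\Delta$ the theorem is nearly sharp for {\it each} tree that has a vertex of degree $\Delta$. Split the vertices evenly into parts $V_1,\dots,V_{\Delta-1}$, and give the edges between $V_i$ and $V_j$ the color $\{i,j\}$, allowing $i=j$. Then $\Delta^{mon}(G)\le\lceil n/(\Delta-1)\rceil$, and no vertex sees $\Delta$ colors. For fixed $\Delta$ we prove a more precise bound, and we show that the right denominator is $\Delta$ rather than $\Delta-1$.

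\begin{theorem}\label{thm:fixed}
Let $\Delta\ge3$ be fixed and let $n$ be sufficiently large. Every edge-colored complete graph $G$ on $n$ vertices with $\Delta^{mon}(G)\le n/\Delta-n^{29/30}$ contains a PC copy of every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\Delta\ge3$ there is $c>0$ such that, for infinitely many $n$, some $n$-vertex tree of maximum degree $\Delta$ has no PC copy in some edge-colored complete graph $G$ on $n$ vertices with $\Delta^{mon}(G)\le n/\Delta-c\log n$.
\end{theorem}

There is a parallel with uncolored graphs. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} extended Dirac's theorem asymptotically to trees of maximum degree $cn/\log n$. Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi \cite{CLNS} showed that the second-order term for trees of bounded degree is logarithmic.

\medskip
\noindent\textbf{Sketch of the proofs.} We embed the tree at random, choosing all the children of a vertex together by Srinivasan's dependent rounding \cite{Sri}. The aim is to keep the hypothesis on $\Delta^{mon}$ true, in proportion, inside the set of unused vertices. For fixed $\Delta\ge3$, the key point is that the rounding defines a random walk on ordered pairs of vertices which has a constant spectral gap for every coloring allowed by the hypothesis. A branching version of this walk spreads each piece of the tree evenly, and the last vertices are added by switching. For large $\Delta$, we show instead that every vertex of $G$ is rarely excluded from the random choice, and we finish with an integral flow. Theorem \ref{thm:lower} comes from a divisibility obstruction that appears on about $\log n$ scales at once.

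Several of these devices have been used before. Tree-indexed random walks are due to Benjamini and Peres \cite{BP}, and were used to embed trees by Sudakov and Vondr\'ak \cite{SVo} and by Joos and Schrodt \cite{JS}. The switching step adapts the method of B\"ottcher, Montgomery, Parczyk and Person \cite{BMPP}. The division into trees with many leaves and trees with many vertices of degree two follows Krivelevich \cite{Kri}. Colorings that are constant between parts, and the avoidance of pairs with large monochromatic codegree, appear in \cite{SV}.

Section \ref{sec:2} collects notation and tools. The random walk is studied in Section \ref{sec:3}, and the three theorems are proved in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}
\subsection{Related notions}
Throughout, $G$ is an edge-colored complete graph on a set $V$ of $n$ vertices, and $col(e)$ is the color of an edge $e$. For distinct $v,x\in V$ let
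\[
N(v,x)=\{w\in V\setminus\{v\}: col(vw)=col(vx)\}.
\]
We call this set a {\it class at $v$}, or simply a {\it class}. The classes at $v$ partition $V\setminus\{v\}$. There are at most $n^2$ classes, each of size at most $\Delta^{mon}(G)$. An injection $\varphi$ from a tree into $V$ is a {\it PC embedding} if, for each vertex $t$, it sends the neighbors of $t$ to distinct classes at $\varphi(t)$. During an embedding, a class at $\varphi(t)$ is {\it used} if it contains the image of a neighbor of $t$. A triangle is {\it rainbow} if it has three colors.

In a rooted tree, $t^-$ denotes the parent of $t$, and each vertex counts as its own descendant. If the tree has maximum degree at most $\Delta$ and at least $M$ vertices, then a deepest vertex with at least $M$ descendants has at most $\Delta M$ of them. Logarithms are natural unless a base is shown.

\begin{definition}[\textbf{Balanced set}]
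Given $\eps$ and $\Delta$, a set $U\subseteq V$ is {\it balanced} if $|S\cap U|\le(1-\eps/2)|U|/\Delta$ for every class $S$.
\end{definition}

\subsection{Random properly colored stars}
\begin{lemma}[Srinivasan \cite{Sri}]\label{lem:sri}
Let $p_1,\dots,p_r\in[0,1]$ have integer sum $d$. There is a random $d$-element set $I\subseteq\{1,\dots,r\}$ with $\PP(i\in I)=p_i$ for all $i$ such that, for every set $J$ of indices,
\[
\PP(J\subseteq I)\le\prod_{i\in J}p_i\qquad\text{and}\qquad \PP(J\cap I=\emptyset)\le\prod_{i\in J}(1-p_i).
\]
\end{lemma}

\begin{lemma}\label{lem:star}
Let a nonempty finite set $A$ be partitioned into parts of size at most $|A|/d$. There is a random tuple $(x_1,\dots,x_d)$ of elements from distinct parts, whose distribution is invariant under permuting the coordinates, such that each $x_i$ is uniform on $A$. Moreover, with $X=\{x_1,\dots,x_d\}$, the following hold for every $S\subseteq A$.\\
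$(a)$ $\PP(u,w\in X)\le(d/|A|)^2$ for all distinct $u,w\in A$.\\
$(b)$ Any $j$ given coordinates all lie in $S$ with probability at most $(e|S|/|A|)^j$.\\
$(c)$ $\EE\, e^{-\lambda|X\cap S|}\le\exp\big(-(1-e^{-\lambda})\,d|S|/|A|\big)$ for all $\lambda\ge0$.
\end{lemma}
\begin{proof}
Let the parts be $A_1,\dots,A_r$, and apply Lemma \ref{lem:sri} with $p_i=d|A_i|/|A|$. For each $i\in I$ choose an element of $A_i$ uniformly and independently, and list the chosen elements in a uniformly random order. The assertions up to and including $(a)$ are immediate.

Put $s_i=|S\cap A_i|/|A_i|$, so that $\sum_ip_is_i=d|S|/|A|$. Summing over the ordered choices of $j$ parts, we see that the probability in $(b)$ is at most
\[
\frac{(\sum_ip_is_i)^j}{d(d-1)\cdots(d-j+1)}.
\]
The denominator is at least $(d/e)^j$, which gives $(b)$. For $(c)$, put $z_i=1-(1-e^{-\lambda})s_i\in[0,1]$. Expanding the product and using Lemma \ref{lem:sri}, we get
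\[
\EE\, e^{-\lambda|X\cap S|}=\EE\prod_i\big(z_i+(1-z_i)\mathbf 1_{i\notin I}\big)\le\prod_i\big(1-p_i(1-z_i)\big)\le\exp\Big(-\sum_ip_i(1-z_i)\Big).\qedhere
\]
\end{proof}

\subsection{Three estimates}
\begin{lemma}\label{lem:tail}
Let indicator variables $\xi_i$ be revealed in batches, and let them have fixed weights $w_i\in[0,L]$ of sum at most $\Sigma$. Suppose that, conditionally on the past, any $j$ given variables of a batch all equal $1$ with probability at most $p^j$. Then for $a\ge p\Sigma$,
\[
\PP\Big(\sum_iw_i\xi_i\ge a\Big)\le(ep\Sigma/a)^{a/L}.
\]
\end{lemma}
\begin{proof}
Put $z=a/(p\Sigma)\ge1$. By convexity, $z^{w_i\xi_i/L}\le1+zw_i\xi_i/L$. So the product of the $z^{w_i\xi_i/L}$ over one batch has conditional expectation at most $\prod(1+pzw_i/L)$. Hence $\EE\, z^{\sum w_i\xi_i/L}\le e^{pz\Sigma/L}=e^{a/L}$, and Markov's inequality finishes the proof.
\end{proof}

The next lemma will keep the set of unused vertices balanced.

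\begin{lemma}\label{lem:drift}
Let $U_0\supseteq U_1\supseteq\dots\supseteq U_j$ be nonempty sets, and let $S$ satisfy $|S\cap U_0|\le\rho|U_0|$. Suppose that $U_{i-1}\setminus U_i$ has $d_i\le D$ elements, of which $h_i$ lie in $S$. If $E\ge0$ and
\[
\sum_{i=a}^jh_i\ge\sum_{i=a}^jd_i\frac{|S\cap U_{i-1}|}{|U_{i-1}|}-E\qquad\text{for all }1\le a\le j,
\]
then $|S\cap U_j|\le\rho|U_j|+\rho D+E$.
\end{lemma}
\begin{proof}
Let $b$ be the last index with $|S\cap U_b|\le\rho|U_b|$. We may assume $b<j$. Then $|S\cap U_{b+1}|\le\rho|U_{b+1}|+\rho D$. By the choice of $b$, we have $\sum_{i=b+2}^jh_i\ge\rho(|U_{b+1}|-|U_j|)-E$. Subtract the second inequality from the first.
\end{proof}

\begin{lemma}\label{lem:frac}
Let $0\le\beta<1/2$, and let $\Gamma$ be a bipartite graph with both sides of size $m$ and minimum degree at least $(1-\beta)m$. Then $\Gamma$ has a fractional perfect matching in which every edge has weight at most $1/((1-2\beta)m)$.
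\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, it suffices to show that sets of sizes $am$ and $bm$ on opposite sides span at least $(1-2\beta)(a+b-1)m^2$ edges. We may assume $a\ge b$ and $a+b>1$, so $a>1/2$. The number of edges is at least $b(a-\beta)m^2\ge(1-2\beta)ab\,m^2$, and $ab\ge a+b-1$.
\end{proof}

\section{Branching random walks in edge-colored complete graphs}\label{sec:3}
In this section $\Delta\ge3$ is fixed and $q=\Delta-1$. Let $U\subseteq V$ be a set of $m$ vertices, where $m$ is sufficiently large, and assume that
\begin{equation}\label{eq:U}
|S\cap U|\le(m-1)/\Delta\qquad\text{for every class }S.
\end{equation}
For $v\in U$, apply Lemma \ref{lem:star} with $d=\Delta$ to the partition of $U\setminus\{v\}$ by the classes at $v$. Call the resulting distribution $\pi_v$, and set
\[
K_v(u,w)=\pi_v(x_2=w\mid x_1=u)\qquad(u,w\in U\setminus\{v\}).
\]
The matrix $K_v$ is symmetric and stochastic, with zero diagonal.

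\begin{lemma}\label{lem:kernel}
Every entry of $K_v$ is at most $2/m$, and $\|K_vf\|_2\le\|f\|_2/q$ for every vector $f$ with sum zero.
\end{lemma}
\begin{proof}
Put $p=\Delta/(m-1)$. For $u\ne w$, symmetry gives $\PP(u,w\in X)=pqK_v(u,w)$. So $K_v(u,w)\le p/q\le2/m$ by Lemma \ref{lem:star}$(a)$.

The covariance matrix of the indicators $\mathbf 1_{u\in X}$ is $p(I+qK_v)-p^2J$, where $J$ is the all-one matrix. Its diagonal entries are at most $p$, and its other entries are nonpositive by Lemma \ref{lem:star}$(a)$. Its rows sum to zero because $|X|$ is constant. By Gershgorin's theorem its eigenvalues lie in $[0,2p]$. Hence every eigenvalue $\lambda$ of $K_v$ on the vectors with sum zero satisfies $0\le1+q\lambda\le2$.
\end{proof}

Consider the Markov chain on ordered pairs of distinct vertices of $U$ that moves from $(u,v)$ to $(v,w)$ with probability $K_v(u,w)$. Its transition operator is
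\[
(Pf)(u,v)=\sum_wK_v(u,w)f(v,w).
\]
Means and $L^2$-norms below refer to the uniform probability measure on pairs, which is stationary.

\begin{lemma}\label{lem:gap}
If $f$ has mean zero, then $\|Pf\|\le\|f\|$ and $\|P^2f\|\le\big(\frac1q+\frac1{m-1}\big)\|f\|$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the functions of the first coordinate. Write $f=f_0+f_1$ with $f_0=\Pi f$, and put $a=\|f_0\|$ and $b=\|f_1\|$. Then $f_0(v,w)=g(v)$ for some $g$ with sum zero, and $Pf_0(u,v)=g(v)$.

For each $v$, the vector $f_1(v,\cdot)$ has sum zero, and so does $Pf_1(\cdot,v)=K_vf_1(v,\cdot)$. Thus $Pf_1$ is orthogonal to $Pf_0$, and $\|Pf_1\|\le b/q$ by Lemma \ref{lem:kernel}. Therefore
\begin{equation}\label{eq:onestep}
\|Pf\|^2\le a^2+q^{-2}b^2=q^{-2}\|f\|^2+(1-q^{-2})\|\Pi f\|^2.
\end{equation}
Since $g$ has sum zero, $\Pi Pf_0(u,v)=-g(u)/(m-1)$. So $\|\Pi Pf\|\le b/q+a/(m-1)$. Applying \eqref{eq:onestep} to $Pf$ gives
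\begin{align*}
\|P^2f\|^2&\le q^{-2}(a^2+q^{-2}b^2)+(1-q^{-2})\Big(\frac bq+\frac a{m-1}\Big)^2\\
&\le\frac{a^2+b^2}{q^2}+\frac{2ab}{q(m-1)}+\frac{a^2}{(m-1)^2}\le\Big(\frac1q+\frac1{m-1}\Big)^2\|f\|^2.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:walk}
Let $U$ satisfy \eqref{eq:U} and let $u,v\in U$ be distinct. Let $F$ be a rooted tree with $|F|\le m^{2/5}$ vertices, each having at most $q$ children, and obtain $F^+$ by giving the root a new parent. There is a random PC embedding of $F^+$ into $U$ that sends the root to $v$ and its parent to $u$, such that the set $X$ of all other images satisfies
\[
\EE|X\cap S|=(|F|-1)\frac{|S|}m+O\big(\sqrt{|F|}\big)\qquad\text{for every }S\subseteq U.
\]
The implied constant depends only on $\Delta$.
\end{theorem}
\begin{proof}
Start from the two prescribed images, and define a random map $\psi$ from the root downwards. At a vertex $t$, sample $(x_1,\dots,x_\Delta)$ from $\pi_{\psi(t)}$ conditioned on $x_1=\psi(t^-)$, and send the children of $t$ to $x_2,x_3,\dots$ in turn. If $\psi$ is injective, then it is a PC embedding. Along each downward path, the pairs $(\psi(t^-),\psi(t))$ follow the Markov chain above.

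Let $f(w,w')=\mathbf 1_S(w')-|S|/m$. After two steps, the chain is at any given pair with probability at most $4/m^2$. So for a vertex $t$ of depth $j\ge2$, Lemma \ref{lem:gap} gives
\[
\Big|\PP(\psi(t)\in S)-\frac{|S|}m\Big|\le4\|P^{j-2}f\|\le4\Big(\frac1q+\frac1{m-1}\Big)^{\lfloor j/2\rfloor-1}.
\]
Put $j_0=\lceil\log_q|F|\rceil$. The error is $O(q^{-j/2})$ for $1\le j\le j_0$, and it is $O(|F|^{-1/2})$ for $j>j_0$. At most $q^j$ vertices have depth $j$, so the errors add up to $O(\sqrt{|F|})$.

Siblings always get distinct images. By Lemma \ref{lem:kernel}, each new vertex hits a given earlier image with conditional probability at most $2/m$. So $\psi$ fails to be injective with probability at most $2|F|^2/m<1$. Conditioning on injectivity changes the expected number of images in $S$ by at most $2|F|^3/m\le2\sqrt{|F|}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:fixed} and \ref{thm:lower}}\label{sec:4}

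\begin{proof}[\textbf{Proof of Theorem \ref{thm:fixed}}]
Put $\eps=n^{-1/30}$, so that $\Delta^{mon}(G)\le(1-\eps)n/\Delta$. Implied constants depend only on $\Delta$. Let $T$ be the given tree. By the remark on descendants in Section \ref{sec:2}, $T$ has an edge $rr'$ whose removal leaves trees $T_0\ni r$ and $T_1\ni r'$ with $\eps n/(10\Delta)\le|T_0|\le\eps n/5$. Root $T$ at $r$. We first embed $T_0$ so that many of its vertices can be moved later.

At least half of the vertices of $T_0$ have degree at most $2$ in $T_0$. So we can choose a set $Y\subseteq V(T_0)$ of $\Omega(\eps n)$ vertices of degree at most $2$ and depth at least $4$, with pairwise distances at least $7$.

A {\it request} is a pair $(x,R)$, where $x\in V$ and $R$ is a union of at most $\Delta-1$ classes. Let $\varphi$ be a PC embedding of $T_0$. We say that $y\in Y$ {\it serves} $(x,R)$ if $\varphi(y)\notin R$ and, on the subtree formed by the vertices within distance two of $y$, the map $\varphi$ remains a PC embedding when $y$ is moved to $x$.

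\begin{claim}\label{cl:serve}
For some $\gamma=\Theta(\eps^4)$, there is a PC embedding $\varphi$ of $T_0+rr'$ in which every request is served by at least $\gamma n$ vertices of $Y$.
\end{claim}
\begin{proof}
For $y\in Y$ write $p=y^-$ and $g=p^-$. The {\it block} of $y$ consists of $g^-$ and the vertices within distance two of $y$. The blocks are disjoint subtrees. So we can order $T_0+rr'$ such that parents precede children, and each block is consecutive and begins with $g^-,g,p,y$. Embed $r$ arbitrarily. Send each later vertex to a uniformly random {\it admissible} vertex, meaning an unused vertex outside the used classes at the image of its parent.

Fix a request $(x,R)$. The used vertices and $x$ number at most $\eps n/4$. Hence the number of unused vertices other than $x$ that avoid $j$ given classes is at least
\begin{equation}\label{eq:options}
2n/3\ \text{ if }j=1,\qquad n/\Delta\ \text{ if }j\le\Delta-1,\qquad \eps n/2\ \text{ if }j=\Delta.
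\end{equation}
In particular, the process never gets stuck.

Fix $y$, and condition on the process up to and including $g^-$. By \eqref{eq:options}, there are at least $4n^2/9$ possible pairs $(\varphi(g),\varphi(p))$, each of probability at least $n^{-2}$. At most $2n+(1-\eps)n^2/3\le n^2/3$ of them contain $x$ or satisfy $\varphi(g)\in N(\varphi(p),x)$. So with probability at least $1/9$ neither happens. We then ask that the rest of the block avoids $x$, and that
\begin{itemize}
\item $y$ avoids $R$;
\item the other children of $p$ avoid $N(\varphi(p),x)$;
\item if $y$ has a child $b$, then $b$ avoids $N(x,\varphi(p))$ and the children of $b$ avoid $N(\varphi(b),x)$.
\end{itemize}
If all this holds, then $y$ serves $(x,R)$. Counting the used classes, each of these vertices has to avoid at most $\Delta$ classes. Only $y$, the last child of $p$ and the last child of $b$ may have to avoid more than $\Delta-1$. By \eqref{eq:options}, $y$ serves $(x,R)$ with conditional probability $\Omega(\eps^3)$.

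Thus the number of vertices serving $(x,R)$ dominates a binomial variable of mean $\Omega(\eps^4n)$. There are $n^{O(1)}$ requests, so Chernoff's bound proves the claim.
\end{proof}

Fix such an embedding, and let $U_0$ be the set of unused vertices. Since $|U_0|\ge(1-\eps/4)n$, every class $S$ satisfies $|S\cap U_0|\le\rho|U_0|$, where $\rho=(1-3\eps/4)/\Delta$.

\begin{claim}\label{cl:almost}
The map $\varphi$ extends to a PC embedding of a subtree of $T$ with more than $(1-\gamma)n$ vertices.
\end{claim}
\begin{proof}
Put $M=\lceil n^{0.34}\rceil$. By repeatedly cutting off the descendants of a vertex, partition $T_1$ into at most $n/M+1$ subtrees, each with at most $\Delta M$ vertices. Order these pieces by the depths of their top vertices. In round $i$ we embed all children of the vertices of the $i$-th piece. Let $F$ consist of the piece and these children. Its top vertex $t$ is already embedded, and no child of $t$ is.

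Let $U_i$ be the set of unused vertices after round $i$. We perform round $i$ only if $U_{i-1}$ is balanced and has at least $\gamma n$ vertices, and we stop otherwise. In the former case $U_{i-1}\cup\{\varphi(t^-),\varphi(t)\}$ satisfies \eqref{eq:U}, since $\eps\gamma n\to\infty$. Also $|F|=O(M)=o((\gamma n)^{2/5})$, since $\gamma n=\Theta(n^{13/15})$. So we can embed $F$ by Theorem \ref{thm:walk}, with $u=\varphi(t^-)$ and $v=\varphi(t)$.

Fix a class $S$. Suppose that round $i$ uses $d_i$ vertices, of which $h_i$ lie in $S$. By Theorem \ref{thm:walk},
\[
\EE(h_i\mid\text{the past})\ge d_i\frac{|S\cap U_{i-1}|}{|U_{i-1}|}-O(\sqrt M).
\]
There are $O(n/M)$ rounds and $0\le h_i=O(M)$. Put $h_i=0$ for the rounds that are not performed. By Azuma's inequality, with high probability the sum of the $h_i$ over any interval of rounds is within $\sqrt{nM}\log n$ of the sum of their conditional expectations, for all $S$ at once. Fix such an outcome.

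Let $U_j$ be the last set of unused vertices, and suppose that $|U_j|\ge\gamma n$. Lemma \ref{lem:drift} gives
\[
|S\cap U_j|\le\rho|U_j|+O\big(M+n/\sqrt M+\sqrt{nM}\log n\big)=\rho|U_j|+O(n^{0.83})
\]
for every class $S$. Since $\eps|U_j|=\Omega(n^{5/6})$, the set $U_j$ is balanced. Then another round would have been performed, a contradiction.
\end{proof}

Fewer than $\gamma n$ vertices of $T$ remain, and we add them one at a time. Take an unembedded vertex $t$ whose parent is embedded, and an unused vertex $x$. Let $R$ be the union of the used classes at $\varphi(t^-)$. By Claim \ref{cl:serve}, some $y\in Y$ that has not yet been moved serves $(x,R)$. Earlier moves did not affect the vertices within distance two of $y$. Move $y$ to $x$, and send $t$ to the former image of $y$. Since $t^-\in V(T_1)$ is not a neighbor of $y$, the result is again a PC embedding. In the end all of $T$ is embedded.
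\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We may assume $\eps<1/2$. Put
\[
\eta=\eps/30,\qquad\gamma=\eta/80,\qquad\delta=\eps\gamma^2/100.
\]
Choose $\Delta_0$ large in terms of $\eps$, and then choose $c$ small. The inequality $2\le cn/\log n$ forces $n$ to be large. If $\Delta=2$, we use Lo's theorem \cite{Lo}, as stated in the introduction. If $3\le\Delta<\Delta_0$, we use Theorem \ref{thm:fixed}. So assume $\Delta\ge\Delta_0$, and put $k=(1-\eps)n/\Delta$ and $\theta=\Delta^{-1/2}$.

\begin{claim}\label{cl:Y}
There is a set $Y\subseteq V(T)$ with $|Y|\ge\gamma n$ of one of the following types.\\
$(i)$ $Y$ consists of leaves, and each vertex with a neighbor in $Y$ has at most $\eta\Delta$ neighbors outside $Y$.\\
$(ii)$ The vertices of $Y$ and their neighbors have degree $2$, and the vertices of $Y$ have pairwise distances at least $3$.
\end{claim}
\begin{proof}
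Let $T$ have $\ell$ leaves. The vertices of degree other than $2$ number at most $2\ell$ and have total degree at most $4\ell$. If $\ell\le n/20$, then at least $n/2$ vertices have degree $2$ and two neighbors of degree $2$. A greedy choice of a fifth of them gives $(ii)$.

Suppose $\ell>n/20$. Call a vertex {\it heavy} if more than $\eta\Delta$ of its neighbors are not leaves. Let $Y$ be the set of leaves whose neighbor is not heavy. If $|Y|\ge n/40$, we have $(i)$. Otherwise there are more than $n/(40\Delta)$ heavy vertices. Deleting the leaves of $T$ then gives a tree with at least $(\eta\Delta-2)n/(40\Delta)\ge\gamma n$ leaves. Each of these has a neighbor in $Y$, so $(i)$ holds again.
\end{proof}

For type $(i)$, root $T$ at a non-leaf and let $T'=T-Y$. For type $(ii)$, root $T$ at a leaf, and obtain $T'$ by deleting each $y\in Y$ and joining its two neighbors. We embed $T'$ at random and add $Y$ afterwards. Parents and children of vertices of $T'$ refer to $T'$.

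For distinct $u,v\in V$, let $I(u,v)=\{w\ne u,v: col(wu)=col(wv)\}$. Call $u$ and $v$ {\it close} if $u=v$ or $|I(u,v)|\ge\theta n$. Since $\sum_{v\ne u}|I(u,v)|\le n(k-1)$, at most $k/\theta\le\theta n$ vertices are close to $u$.

Embed the root arbitrarily, and process the vertices of $T'$ that have children in breadth-first order. Let $t$ be the current vertex, let $d$ be its number of children, and let $U$ be the set of unused vertices. Note that $|U|\ge|Y|\ge\gamma n$. If $U$ is not balanced, stop. Otherwise obtain $A$ from $U$ by deleting the vertices close to $\varphi(t)$ and, unless $t$ is the root, the class $N(\varphi(t),\varphi(t^-))$. Then $|A|\ge|U|-2\theta n\ge(1-\eps/2)|U|$, so
\begin{equation}\label{eq:A}
|A|\ge\gamma n/2\qquad\text{and}\qquad|S\cap A|\le|A|/\Delta\ \text{ for every class }S.
\end{equation}
Send the children of $t$ to the random $d$-tuple given by Lemma \ref{lem:star} for the partition of $A$ by the classes at $\varphi(t)$. The map $\varphi$ remains a PC embedding.

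We next measure how often a fixed vertex $x\in V$ is excluded. For $v\in V$, let $B_x(v)$ contain all vertices close to $x$. If $v$ is not close to $x$, let it also contain all $w\ne x,v$ for which the triangle $xvw$ is not rainbow. Such a $w$ lies in $I(x,v)\cup N(v,x)\cup N(x,v)$, so $|B_x(v)|\le2\theta n+2k\le4\theta n$.

An embedded vertex $t$ of $T'$ is {\it $x$-marked} if it is the root or $\varphi(t)\in B_x(\varphi(t^-))$. The definition gives the following property.
\begin{itemize}
\item[$(*)$] If $t$ is embedded and neither $t$ nor $t^-$ is $x$-marked, then $\varphi(t)$ is not close to $x$, and $x\varphi(t^-)\varphi(t)$ is a rainbow triangle.
\end{itemize}
For $s\in V(T)$ define a set $C(s)\subseteq V(T')$ as follows. If $s\in Y$ and $Y$ has type $(ii)$, then $C(s)$ consists of the four vertices at distance one or two from $s$ in $T$. Otherwise $C(s)$ consists of the parent and grandparent of $s$, as far as they exist. We call $s$ {\it $x$-spoiled} if $C(s)$ contains an $x$-marked vertex.

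\begin{claim}\label{cl:spoil}
With high probability, for every $x\in V$ at most $2\delta n$ vertices are $x$-spoiled.
\end{claim}
\begin{proof}
Give $t\in V(T')$ the weight $w_t=|\{s:t\in C(s)\}|$. The total weight is at most $4n$. For type $(i)$, $w_t$ is the number of children and grandchildren of $t$ in $T$. For type $(ii)$, that number is the same in $T$ and in $T'$, and at most $\Delta$ vertices of $Y$ also contribute to $w_t$. So in both cases $w_t\le L:=\min\{2\Delta^2,3cn\}$.

Fix $x$. By \eqref{eq:A} and Lemma \ref{lem:star}$(b)$, any $j$ given vertices embedded in one step are all $x$-marked with conditional probability at most $p^j$, where $p=8e\theta/\gamma$. By Lemma \ref{lem:tail}, the $x$-marked vertices other than the root have total weight at least $\delta n$ with probability at most
\[
(4ep/\delta)^{\delta n/L}\le\Delta^{-\delta n/(4L)}.
\]
This is at most $n^{-2}$: use $L\le2\sqrt n$ if $\Delta\le n^{1/4}$, and $L\le3cn$ otherwise. The root has weight at most $3cn\le\delta n$. A union bound over $x$ proves the claim.
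\end{proof}

\begin{claim}\label{cl:bal}
With high probability, all of $T'$ is embedded and the final set $W$ of unused vertices is balanced.
\end{claim}
\begin{proof}
Let $U_0$ be the unused set after the root is embedded. Let $A_i$ and $d_i$ be the values of $A$ and $d$ in step $i$, and let $U_i$ be the unused set after that step. Fix a class $S$. Then $|S\cap U_0|\le\rho|U_0|$ with $\rho=(1-3\eps/4)/\Delta$.

Let $h_i$ be the number of vertices of $S$ used in step $i$, and put $\mu_i=d_i|S\cap A_i|/|A_i|$. Both are taken to be zero after the process stops. By \eqref{eq:A}, $\sum_i\mu_i\le n/\Delta$. By Lemma \ref{lem:star}$(c)$ and the bound $1-e^{-\delta}\ge\delta-\delta^2$, for any fixed interval of steps we have
\[
\EE\exp\Big(\sum\big((\delta-\delta^2)\mu_i-\delta h_i\big)\Big)\le1.
\]
There are at most $n^4$ choices of a class and an interval. By Markov's inequality, with high probability all of them satisfy
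\begin{equation}\label{eq:hits}
\sum h_i\ge(1-\delta)\sum\mu_i-\frac{5\log n}\delta\ge\sum\mu_i-\frac{2\delta n}\Delta,
\end{equation}
where we used $\log n\le cn/\Delta$. Assume this and the conclusion of Claim \ref{cl:spoil}.

If $x\in U_{i-1}\setminus A_i$, then by $(*)$ all $d_i$ vertices embedded in step $i$ are $x$-spoiled. Summing over $x\in S$ gives $\sum_id_i|S\cap(U_{i-1}\setminus A_i)|\le2\delta n|S|$. Hence, over any interval of performed steps,
\begin{equation}\label{eq:means}
\sum\mu_i\ge\sum d_i\frac{|S\cap A_i|}{|U_{i-1}|}\ge\sum d_i\frac{|S\cap U_{i-1}|}{|U_{i-1}|}-\frac{2\delta n}{\gamma\Delta}.
\end{equation}
By \eqref{eq:hits}, \eqref{eq:means} and Lemma \ref{lem:drift}, every set $U_j$ reached by the process satisfies
\[
|S\cap U_j|\le\rho|U_j|+1+\frac{4\delta n}{\gamma\Delta}\le\rho|U_j|+\frac{\eps\gamma n}{4\Delta}\le\Big(1-\frac\eps2\Big)\frac{|U_j|}\Delta.
\]
So all these sets are balanced, and the process does not stop early.
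\end{proof}

It remains to map $Y$ onto $W$. Put $m=|Y|=|W|\ge\gamma n$.

\begin{case}
$Y$ has type $(i)$.
\end{case}
Let $\ell_t$ be the number of children of $t$ in $Y$. Fix $x\in V$. For each $t$ with $\ell_t>0$, let $\xi_t$ indicate that $\varphi(t)\ne x$ and some child of $t$ in $T'$ is sent into $N(\varphi(t),x)$. Such a vertex $t$ has at most $\eta\Delta$ children in $T'$, so by \eqref{eq:A} this event has conditional probability at most $\eta$. Lemma \ref{lem:tail} gives
\[
\PP\Big(\sum_t\ell_t\xi_t\ge6\eta m\Big)\le(e/6)^{6\eta m/\Delta}\le n^{-2}.
\]
Fix an outcome in which $\sum_t\ell_t\xi_t<6\eta m$ for every $x$, and the conclusions of Claims \ref{cl:spoil} and \ref{cl:bal} hold.

Form a bipartite graph $\Gamma$ by joining $y\in Y$ to $x\in W$ if $x$ lies in no used class at $\varphi(y^-)$. At most $\eta\Delta$ classes are used there and $W$ is balanced, so each $y$ has at most $\eta m$ non-neighbors in $W$. If $y$ is not joined to $x$, then by $(*)$ either $y$ is $x$-spoiled or $\xi_{y^-}=1$. So each $x$ has at most $2\delta n+6\eta m\le7\eta m$ non-neighbors in $Y$.

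Take the fractional perfect matching of $\Gamma$ given by Lemma \ref{lem:frac} with $\beta=7\eta$. For a vertex $t$ and a class $S$ at $\varphi(t)$, the total weight between the children of $t$ in $Y$ and $S\cap W$ is at most
\[
\Delta\cdot\frac{(1-\eps/2)m}\Delta\cdot\frac1{(1-14\eta)m}\le1.
\]
Now consider the following network. The source has an arc of capacity $\ell_t$ to each $t$ with $\ell_t>0$. There are arcs of capacity $1$ from $t$ to a node $(t,S)$ for each unused class $S$ at $\varphi(t)$, from $(t,S)$ to each $x\in S\cap W$, and from each $x\in W$ to the sink. The fractional matching gives a flow of value $m$, so there is an integral flow of value $m$. It partitions $W$ by giving each $t$ exactly $\ell_t$ vertices, from distinct unused classes at $\varphi(t)$. Sending the children of $t$ in $Y$ to these vertices completes a PC copy of $T$.

\begin{case}
$Y$ has type $(ii)$.
\end{case}
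Fix an outcome in which the conclusions of Claims \ref{cl:spoil} and \ref{cl:bal} hold. Each $y\in Y$ is the middle vertex of a downward path $a'aybb'$ in $T$, and $a'abb'$ is a path in $T'$. Join $y$ to $x\in W$ if
\[
x\notin N(\varphi(a),\varphi(a'))\cup I(\varphi(a),\varphi(b))\cup N(\varphi(b),\varphi(b')).
\]
By the choice of $A$, the vertices $\varphi(a)$ and $\varphi(b)$ are not close. So $y$ has at most $2k+\theta n\le m/2$ non-neighbors in $W$. By $(*)$, each $x$ is joined to every $y$ that is not $x$-spoiled, so $x$ has at most $2\delta n\le m/2$ non-neighbors in $Y$. By Hall's theorem there is a perfect matching. Send each $y$ to its partner. Then every path $a'aybb'$ is PC, and no vertex of $T$ has two neighbors in $Y$. So we have a PC copy of $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Put $q=\Delta-1$, and fix an integer $K$ with $q^K\ge5\Delta^2$. Let $\ell$ be large. For $1\le i\le\ell$, let $T_i$ be the complete $q$-ary tree of height $2Ki$, with root $t_i$. Obtain $T$ from these trees and a path $v_1v_2\cdots v_\ell$ by adding the edges $v_it_i$. Then $T$ has maximum degree $\Delta$, and $n=|T|$ satisfies $\ell=\Theta(\log n)$.

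Let $c'>0$ be a small constant, and choose $s\equiv n\pmod\Delta$ with $c'\ell\le s\le c'\ell+\Delta$. Partition $V$ into a set $Z$ of size $s$ and equal parts $V_1,\dots,V_\Delta$. Give the edges between $V_i$ and $V_j$ the color $\{i,j\}$, allowing $i=j$. Give each edge meeting $Z$ a color of its own. Then $\Delta^{mon}(G)=(n-s)/\Delta\le n/\Delta-c\log n$ for some $c>0$.

Suppose that $\varphi$ is a PC embedding of $T$. Define $g:V(T)\to\mathbb Z^\Delta$ by $g(u)=\Delta e_j-(1,\dots,1)$ if $\varphi(u)\in V_j$, and $g(u)=0$ if $\varphi(u)\in Z$. Here $e_j$ is the $j$-th unit vector. The parts are equal, so $\sum_ug(u)=0$. In this proof $\|\cdot\|$ is the maximum norm, so each nonzero $g(u)$ has norm $q$.

Let $Q_i$ be the set of non-leaves of $T_i$, and let $Q=\bigcup_iQ_i$. For $u\in Q$, let $h(u)$ be its height above the leaves, let $a(u)=\lceil h(u)/2\rceil$, and let $D(u)$ be the sum of $g$ over the $\Delta$ neighbors of $u$ in $T$. If neither $u$ nor any of its neighbors is sent to $Z$, then these neighbors lie in distinct parts, and $D(u)=0$. Hence
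\begin{equation}\label{eq:D}
\sum_{u\in Q}\|D(u)\|\le(\Delta+1)\Delta^2s.
\end{equation}
Put $b_h=1-(-q)^{\lceil h/2\rceil}$. Then $b_0=0$, $b_1=\Delta$, and $b_{h+1}+qb_{h-1}=\Delta$ for $h\ge1$. Comparing the coefficients of each $g(u)$ gives
\[
\Delta\sum_{u\in V(T_i)}g(u)=\sum_{u\in Q_i}b_{h(u)}D(u)+b_{2Ki+1}\,g(t_i)-b_{2Ki}\,g(v_i).
\]
Sum over $i$, add the contribution of the path, and put $y_i=qg(t_i)+g(v_i)$. We obtain
\begin{equation}\label{eq:digits}
0=\sum_{i=1}^\ell(-q)^{Ki}y_i-\sum_{u\in Q}(-q)^{a(u)}D(u)+z,\qquad\text{where }\|z\|=O(\ell).
\end{equation}
Here $\|y_i\|\le\Delta^2$. If $\varphi(t_i)\notin Z$, then $\|y_i\|\ge q^2-q\ge1$.

Define
\[
E_i=\sum_{u\in Q:\ a(u)<K(i+1)}q^{a(u)-Ki}\|D(u)\|.
\]
Each $u$ contributes at most $2q^K\|D(u)\|$ to $\sum_iE_i$, so $\sum_iE_i=O(s)$ by \eqref{eq:D}. If $c'$ is small enough, there is therefore an index $i\ge\ell/2$ with $E_i\le1/4$ and $\varphi(t_i)\notin Z$.

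Remove from the right-hand side of \eqref{eq:digits} all terms whose exponent is at least $K(i+1)$, and let $r$ be the remaining sum. Every coordinate of $r$ is divisible by $q^{K(i+1)}$. On the other hand,
\[
\|r-(-q)^{Ki}y_i\|\le\frac{\Delta^2q^{Ki}}{q^K-1}+E_i\,q^{Ki}+O(\ell)\le\frac34\,q^{Ki}.
\]
Thus $0<\|r\|<(\Delta^2+1)q^{Ki}<q^{K(i+1)}$, a contradiction.
\end{proof}

\section{Conclusion}
For fixed $\Delta\ge3$, let $k_\Delta(n)$ be the largest integer $k$ such that $\Delta^{mon}(G)\le k$ forces PC copies of all spanning trees of maximum degree at most $\Delta$. We have shown that
\[
\Big\lfloor\frac n\Delta-n^{29/30}\Big\rfloor\le k_\Delta(n)<\frac n\Delta-c\log n,
\]
where the first inequality holds for all large $n$ and the second for infinitely many $n$. We did not optimize the exponent $29/30$. The walk of Section \ref{sec:3} needs no slack in \eqref{eq:U}. Slack is spent only on the random fluctuations of the unused set and on the switching step. In view of the uncolored result in \cite{CLNS}, the logarithmic term may be the true one.

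\begin{question}
Given $\Delta\ge3$, is there a constant $C$ such that $k_\Delta(n)\ge n/\Delta-C\log n$ for all large $n$?
\end{question}

It would also be interesting to know whether the assumption $\Delta\le cn/\log n$ in Theorem \ref{thm:main} can be relaxed to $\Delta\le cn$, and to find the threshold for trees in the dense host graphs studied in \cite{BDGL}.

\end{document}
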